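\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\kneser}[2]{\mathrm{Kneser}^{#1}_{#2}}
\newcommand{\sch}[2]{\mathrm{Sch}^{#1}_{#2}}
\newcommand{\stab}[2]{\mathcal{S}^{#1}_{#2}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Color}{\mathrm{Color}}
\newcommand{\Sees}{\mathrm{Sees}}
\newcommand{\Label}{\mathrm{Label}}
\newcommand{\Flag}{\mathrm{Flag}}
\newcommand{\Elt}{\mathrm{Elt}}

\title{Polynomial Size Frege Proofs of the \\ Kneser-Lov\'asz Principle for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the Kneser-Lov\'asz tautologies have Frege proofs of size
$\binom nk^{O(1)}$ for all $n\ge 2k$, with an absolute constant in the
exponent. The proofs are therefore polynomial in the size of the tautology,
however $k$ depends on~$n$. The same holds for the tautologies expressing
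Schrijver's theorem. Earlier polynomial bounds required $k$ to be constant.
For varying~$k$, even the existence of quasi-polynomial size extended Frege
proofs had been posed as an open problem. Our main tool is a new proof of the
Kneser-Lov\'asz theorem that examines only sets of $O(k)$ nodes.
\end{abstract}

\section{Introduction}

The subject of this paper is the length of propositional proofs of the
Kneser-Lov\'asz theorem when both of its parameters grow. We construct Frege
proofs whose size is bounded by one fixed polynomial in the size of the
tautology. We do the same for Schrijver's strengthening of the theorem.

A Frege proof is a sequence of propositional formulas derived in a sound and
implicationally complete calculus with finitely many schematic axioms and
rules. Its size is its total number of symbols, and the choice of calculus
affects this only polynomially~\cite{CR}. An extended Frege proof may also
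introduce variables as abbreviations. It is a central open problem whether
abbreviations can shorten proofs superpolynomially, and combinatorial
candidates for such a separation are scarce~\cite{BBP}.

Istrate and Cr\u{a}ciun~\cite{IC} put forward the Kneser-Lov\'asz tautologies
as a candidate, and treated the cases $k=2$ and $k=3$. Aisenberg, Bonet, Buss,
Cr\u{a}ciun and Istrate~\cite{ABBCI} gave polynomial size extended Frege
proofs and quasi-polynomial size Frege proofs for each fixed~$k$. The best
bound we know of is due to Istrate, Bonchi\c{s} and Cr\u{a}ciun~\cite{IBC}.
Using kernelization, they obtain polynomial size Frege proofs for each
fixed~$k$, for Schrijver's theorem as well. The case where $n$ and $k$ both
vary was left open in~\cite{ABBCI}, even for extended Frege proofs of
quasi-polynomial size. We settle it, with Frege proofs of polynomial size.

The argument of~\cite{ABBCI} deletes {\em star-shaped} color classes, those
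whose members share a node, until $O(k^4)$ nodes remain. The rest is done by
exhaustive search. Haviv's algorithms~\cite{Haviv} shrink the ground set in a
related way. Kiselev and Kupavskii~\cite{KK} showed that optimal colorings are
forced to have a star-shaped class only when $n$ has order at least~$k^2$. On
$k^2$ nodes, proofs through Tucker's lemma work with $3^{k^2}$ sign vectors,
while the tautology has size only $2^{O(k\log k)}$. So a different reduction
is needed.

Our proof has three steps. First, a parity argument proves the theorem at a
cost exponential in the number of nodes. Applied to a set of $O(k)$ nodes, it
shows that the set contains vertices of almost as many colors as it has nodes.
Second, we assign a {\em center} to every color, star-shaped or not. We show
that every set of $10^4k$ nodes contains both a vertex of some color and the
center of that color. Third, we rename the colors by their centers and run a
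trace argument for Tucker's lemma. The property of the centers makes this
argument reach a contradiction already in dimension $O(k)$.

Several ingredients come from earlier work. The route through Tucker's lemma
is Matou\v{s}ek's~\cite{Mat}, the labeling is Meunier's~\cite{Meu}, and the
first parity argument is a form of Fan's~\cite{Fan}. Lemma~\ref{lem:trace}
below is a truncation of the path-following argument of Freund and
Todd~\cite{FT}. We prove it with the Hopf trace formula for a cone, which was
used for Tucker-type lemmas by Ziegler~\cite{Zie}; see also~\cite{Pra}. The
Fourier estimate in Lemma~\ref{lem:popular} follows the method of Alon, Dinur,
Friedgut and Sudakov~\cite{ADFS} and of Ghandehari and Hatami~\cite{GH}. The
halving in Lemma~\ref{lem:flag} is the one used for Hamiltonian paths by
Gurevich and Shelah~\cite{GS}. Our contributions are the construction of the
centers, their use to cut off the trace argument, and the resulting Frege
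proofs.

As in~\cite{ABBCI}, elements of $[n]=\{1,\dots,n\}$ are {\em nodes} and
$k$-subsets of $[n]$ are {\em vertices}. The {\em Kneser graph} joins two
vertices when they are disjoint. A vertex is {\em stable} if no two of its
nodes are consecutive in the cyclic order on~$[n]$. We write $\stab nk$ for
the set of stable vertices. The subgraph induced by $\stab nk$ is the
{\em Schrijver graph}.

\begin{theorem}[Lov\'asz~\cite{Lov}, Schrijver~\cite{Sch}]\label{thm:LS}
For $n\ge 2k\ge 2$, neither the Kneser graph nor the Schrijver graph can be
properly colored with $n-2k+1$ colors.
\end{theorem}

\begin{definition}
Let $m=n-2k+1$, and let the variable $p_{S,\ell}$ stand for ``$S$ has
color~$\ell$''. The formula $\sch nk$ is
\[
\bigwedge_{S\in\stab nk}\ \bigvee_{\ell\in[m]} p_{S,\ell}
~\rightarrow~
\bigvee_{\substack{S,S'\in\stab nk\\ S\cap S'=\emptyset}}\
\bigvee_{\ell\in[m]} (p_{S,\ell}\wedge p_{S',\ell}).
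\]
The formula $\kneser nk$ is defined in the same way, with $S$ and $S'$ ranging
over all vertices.
\end{definition}

\begin{theorem}\label{thm:kneser}
There is an absolute constant $\gamma$ such that, for all $n\ge 2k\ge 2$, the
formula $\kneser nk$ has a Frege proof of size at most $\binom nk^{\gamma}$.
\end{theorem}

\begin{theorem}\label{thm:schrijver}
There is an absolute constant $\gamma$ such that, for all $n\ge 2k\ge 2$, the
formula $\sch nk$ has a Frege proof of size at most $|\stab nk|^{\gamma}$.
\end{theorem}

Each formula has at least as many symbols as its graph has vertices, so both
bounds are optimal up to the value of~$\gamma$. Passing from $\sch nk$ to
$\kneser nk$ only adds conjuncts to the hypothesis and disjuncts to the
conclusion. Hence Theorem~\ref{thm:schrijver} implies
Theorem~\ref{thm:kneser}. We make no attempt to optimize constants.

\section{Mathematical Arguments}\label{sec:math}

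This section gives two proofs of Theorem~\ref{thm:LS}. The one in
Sect.~\ref{sec:small} is valid for all~$n$ and is efficient when $n=O(k)$. The
one in Sects.\ \ref{sec:centers} and~\ref{sec:large} handles larger~$n$, and
invokes the first proof only on sets of $O(k)$ nodes.

Put $m=n-2k+1$ and $s=n-2k$. Assume, for a contradiction, that
$c:\stab nk\to[m]$ is a proper coloring. For $X\subseteq[n]$, let
\[
C(X)~=~\{c(S): S\in\stab nk,\ S\subseteq X\}.
\]
The map $C$ is monotone, and since $c$ is proper,
\begin{equation}\label{eq:disjoint}
X\cap X'=\emptyset \quad\text{implies}\quad C(X)\cap C(X')=\emptyset .
\end{equation}

\subsection{Labelings and Chains}\label{sec:chains}

Let $\pm[n]=\{\pm1,\dots,\pm n\}$. A {\em face} is a set
$\sigma\subseteq\pm[n]$ that contains no pair $v,-v$. We write
$\sigma^+=\{i\in[n]:i\in\sigma\}$, $\sigma^-=\{i\in[n]:-i\in\sigma\}$, and
$\bar\sigma=\{-v:v\in\sigma\}$. A {\em facet} of $\sigma$ is obtained by
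deleting one element. List the elements of $\sigma$ by increasing absolute
value, and let $\alt(\sigma)$ be the number of maximal runs of equal sign.
This is also the greatest length of a subsequence with alternating signs. We
call $\sigma$ {\em alternating} if $\alt(\sigma)=|\sigma|$.

\begin{definition}
A map $\lambda$ from nonempty faces to $\pm[n]$ is a {\em Tucker labeling} if
$\lambda(\bar\sigma)=-\lambda(\sigma)$ for all~$\sigma$, and
$\lambda(\tau)\ne-\lambda(\sigma)$ whenever $\tau\subseteq\sigma$. We also use
this term for maps defined only on faces up to a given size.
\end{definition}

Following Meunier~\cite{Meu}, we derive a labeling $\lambda_c$ from~$c$.
\begin{itemize}
\item If $1\le\alt(\sigma)<2k$, let $\lambda_c(\sigma)=\pm(m+\alt(\sigma))$,
with the sign of the first element of~$\sigma$.
\item If $\alt(\sigma)\ge 2k$, take the first element of each of the first
$2k$ runs. This gives $k$-sets $S^+\subseteq\sigma^+$ and
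$S^-\subseteq\sigma^-$. They interlace, so both are stable. Let
$\lambda_c(\sigma)=c(S^+)$ if $c(S^+)<c(S^-)$, and let
$\lambda_c(\sigma)=-c(S^-)$ otherwise.
\end{itemize}

\begin{lemma}\label{lem:label}
The map $\lambda_c$ is a Tucker labeling that omits the values $\pm m$. If
$\alt(\sigma)\ge2k$, then $\lambda_c(\sigma)\in\pm[s]$. For $\ell\in[m]$,
$\lambda_c(\sigma)=\ell$ implies $\ell\in C(\sigma^+)$, and
$\lambda_c(\sigma)=-\ell$ implies $\ell\in C(\sigma^-)$.
\end{lemma}

\begin{proof}
In the first case of the definition, $m<|\lambda_c(\sigma)|\le n$. In the
second, $c(S^+)\neq c(S^-)$, so the smaller color is at most $m-1=s$.
Antipodality and the last assertion are immediate.

Suppose $\tau\subseteq\sigma$ have opposite labels. If the labels lie in
$\pm[s]$, then $C(\sigma^+)$ meets $C(\sigma^-)$, contrary
to~(\ref{eq:disjoint}). Otherwise $\alt(\tau)=\alt(\sigma)$ and the first
signs differ. But then the first element of $\sigma$ extends a longest
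alternating subsequence of~$\tau$, so $\alt(\sigma)>\alt(\tau)$.
\qed
\end{proof}

A {\em chain} is a formal sum over $\mathbb F_2$ of subsets of $\pm[n]$. The
product of two subsets is their union if they are disjoint, and is $0$
otherwise. Write $e_v$ for $\{v\}$, and $\langle\rho,u\rangle$ for the
coefficient of $\rho$ in the chain~$u$. Let $\partial\rho$ be the sum of the
sets obtained from $\rho$ by deleting one element. Products, the bar
operation, $\partial$, and all maps on faces defined below are extended
linearly. Then
\begin{equation}\label{eq:leibniz}
\partial\partial u=0,\qquad \partial(e_vu)=u+e_v\,\partial u .
\end{equation}

Given a Tucker labeling~$\lambda$, say that $\sigma$ {\em carries} $u$ if $u$
is a sum of faces all of whose elements are labels of subsets of~$\sigma$. No
subset of $\sigma$ has label $-\lambda(\sigma)$. Therefore
\begin{equation}\label{eq:carry}
\text{if $\sigma$ carries $u$, then $\sigma$ carries $e_{\lambda(\sigma)}u$.}
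\end{equation}

\subsection{Argument for Small $n$}\label{sec:small}

For a sum $u$ of nonempty faces, let $\alpha(u)$ be the parity of the number
of alternating faces in~$u$. Let $\alpha^+(u)$ count only those that begin
with a positive element. Thus $\alpha^+(u+\bar u)=\alpha(u)$. For every face
$\rho$ with $|\rho|\ge2$,
\begin{equation}\label{eq:fan}
\alpha^+(\partial\rho)=\alpha(\rho),\qquad \alpha(\partial\rho)=0 .
\end{equation}
Indeed, an alternating $\rho$ has exactly two alternating facets, and they
begin with opposite signs. If $\alt(\rho)=|\rho|-1$, there are again exactly
two, and they begin with the same sign. In all other cases there are none.

\begin{proof}[of Theorem~\ref{thm:LS}]
Let $P$ be the set of faces with $\alt(\sigma)\ge2k$. Define
\begin{equation}\label{eq:psi}
\psi(\sigma)~=~
\begin{cases}
0 & \text{if $\sigma\notin P$,}\\
e_{\lambda_c(\sigma)} & \text{if $\sigma\in P$ and $|\sigma|=2k$,}\\
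e_{\lambda_c(\sigma)}\,\psi(\partial\sigma) & \text{if $\sigma\in P$ and $|\sigma|>2k$.}
\end{cases}
\end{equation}
By induction and~(\ref{eq:carry}), $\psi(\sigma)$ is a sum of faces of size
$|\sigma|-2k+1$ contained in $\pm[s]$. Also
$\psi(\bar\sigma)=\overline{\psi(\sigma)}$.

We claim that $\partial\psi(\sigma)=\psi(\partial\sigma)$ when $|\sigma|>2k$.
If $\sigma\notin P$, both sides vanish. If $\sigma\in P$,
then~(\ref{eq:leibniz}) gives
\[
\partial\psi(\sigma)=\psi(\partial\sigma)
+e_{\lambda_c(\sigma)}\,\partial\psi(\partial\sigma).
\]
When $|\sigma|=2k+1$, the chain $\partial\psi(\partial\sigma)$ is
$\alpha(\partial\sigma)$ times the empty face, which is $0$
by~(\ref{eq:fan}). For larger $\sigma$ it equals
$\psi(\partial\partial\sigma)=0$, by induction.

For $0\le j\le s$, let $h_j$ be the sum of the faces $\sigma$ with
$\sigma^+\cup\sigma^-=[2k+j]$ and $2k+j\in\sigma^+$. For $j\ge1$ we have
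$\partial h_j=h_{j-1}+\bar h_{j-1}$, because the facets that retain $2k+j$
cancel in pairs. Hence
\[
\alpha(\psi(h_j))=\alpha^+(\partial\psi(h_j))
=\alpha^+\bigl(\psi(h_{j-1})+\overline{\psi(h_{j-1})}\bigr)
=\alpha(\psi(h_{j-1})).
\]
Exactly one face of $h_0$ is alternating, so $\alpha(\psi(h_0))=1$. It follows
that $\psi(h_s)\ne0$. But no face of size $s+1$ is contained in $\pm[s]$.
\qed
\end{proof}

\begin{lemma}\label{lem:many}
For every $X\subseteq[n]$, $|C(X)|\ge|X|-2k$.
\end{lemma}

\begin{proof}
We may assume $|X|>2k$. A $k$-subset of $X$ that is stable in the cyclic order
on $X$ is also stable in~$[n]$. So $c$ restricts to a coloring of the
Schrijver graph on $|X|$ nodes, with colors from $C(X)$. Apply the preceding
proof to that graph.
\qed
\end{proof}

\subsection{Centers of Color Classes}\label{sec:centers}

From now on, set
\[
w=16k,\qquad D=625\,w=10^4k,
\]
and assume $n\ge4D$. Lemma~\ref{lem:many} will be used only for $|X|\le D$. We
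write $X_\theta$ for a random subset of $X$ that contains each element
independently with probability~$\theta$.

\begin{definition}\label{def:center}
For a color $\ell$ and a node $z$, let
\[
\varepsilon(\ell,z)~=~\max\bigl\{\Pr[\ell\in C(X_{1/2})] :
X\subseteq[n]\setminus\{z\},\ |X|\le D\bigr\}.
\]
The {\em center} $z(\ell)$ is the least $z$ that minimizes
$\varepsilon(\ell,z)$. The minimum value $\varepsilon(\ell)$ is the
{\em defect} of~$\ell$.
\end{definition}

A star-shaped class has defect~$0$. Our aim is to show that the defects of all
the colors add up to only $O(k)$.

We find colors of small defect by sampling. Let $t\ge300$ and $T=2t$, and let
$B_1,\dots,B_w$ be disjoint sets of $t$ nodes each. For $x\in[T]^w$, let
$R(x)$ consist of the $x_i$-th node of $B_i$ for every $i$ with $x_i\le t$.
Let $R=R(x)$ for a uniformly random~$x$. Equivalently, $R=W_{1/2}$, where $W$
contains one uniformly random node from each block~$B_i$.

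\begin{lemma}\label{lem:popular}
If $\Pr[\ell\in C(R)]\ge 1/(4t)$, then there are $i\in[w]$ and $a\in[t]$ such
that $\Pr[\ell\in C(R)\mid x_i=a]>1/6$.
\end{lemma}

\begin{proof}
Let $f(x)\in\{0,1\}$ indicate that $\ell\in C(R(x))$, and let
$\mu=\E f\ge1/(2T)$. By~(\ref{eq:disjoint}), $f(x)f(x')=0$ whenever $x$ and
$x'$ differ in every coordinate. In particular, $f$ equals $1$ on at most one
of the $T$ shifts $x+(j,\dots,j)$ modulo~$T$. So $\mu\le1/T\le1/600$.

Let $\E_i$ denote averaging over the $i$-th coordinate. We use the orthogonal
decomposition $f=\sum_{I\subseteq[w]}f_I$, where
$f_I=\prod_{i\in I}(1-\E_i)\prod_{i\notin I}\E_i\,f$. Then $f_\emptyset=\mu$
and $\sum_I\E f_I^2=\mu$. Write $f_i=f_{\{i\}}=\E[f\mid x_i]-\mu$, and put
\[
g=\sum_i f_i,\qquad V=\sum_i\E f_i^2=\E[fg]\le\mu .
\]
Changing coordinate $i$ to a uniformly random different value is the operator
$(T\,\E_i-1)/(T-1)$. It multiplies $f_I$ by $-1/(T-1)$ if $i\in I$, and fixes
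$f_I$ otherwise. Let $x'$ be obtained by changing every coordinate of $x$ in
this way. Then
\[
0=\E[f(x)f(x')]=\sum_I\Bigl(\frac{-1}{T-1}\Bigr)^{|I|}\E f_I^2
~\ge~\mu^2-\frac{V}{T-1}-\frac{\mu}{(T-1)^3}.
\]
Consequently
$V\ge\mu\bigl(\frac{T-1}{2T}-\frac1{(T-1)^2}\bigr)\ge\mu/3>0$.

Suppose that $\E[f\mid x_i=a]\le1/6$ for all $i\in[w]$ and $a\in[T]$. Then
$|f_i|\le1/6$. The $f_i$ are independent and have mean zero, so
\[
\E g^4=\sum_i\E f_i^4+3\sum_{i\ne j}\E f_i^2\,\E f_j^2
~\le~\frac V{36}+3V^2~\le~\frac V{30}.
\]
Since $27g^4-4g+1=(3g-1)^2(2g^2+(g+1)^2)$, the inequality $4fg\le f+27g^4$
holds pointwise. Averaging it gives $4V\le\mu+0.9V\le3.9V$, a contradiction.

Thus $\E[f\mid x_i=a]>1/6$ for some $i$ and~$a$. If $a>t$, then changing $x_i$
from $a$ to another value can only enlarge $R(x)$, so that
$\E[f\mid x_i=a]\le\mu$. Hence $a\le t$.
\qed
\end{proof}

\begin{lemma}\label{lem:boost}
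If $\Pr[\ell\in C(R)]\ge 1/(4t)$, then $\varepsilon(\ell)\le t^{-3}$.
\end{lemma}

\begin{proof}
Take $i$ and $a$ from Lemma~\ref{lem:popular}, and let $z$ be the $a$-th node
of~$B_i$. With $R'=R\setminus B_i$, we have $\Pr[\ell\in C(R'\cup\{z\})]>1/6$.
Fix $X\subseteq[n]\setminus\{z\}$ with $|X|\le D$, and put
$F(\theta)=\Pr[\ell\in C(X_\theta)]$.

We couple $R'$ with $Z=[n]_{1/t}$ so that $R'\subseteq Z$. For each $j\ne i$,
the set $Z\cap B_j$ is nonempty with probability $q=1-(1-1/t)^t>1/2$. When it
is nonempty, choose one of its elements uniformly, and put it in $R'$ with
probability $1/(2q)$. By symmetry, each node of $B_j$ is selected with
probability $1/(2t)$, so $R'$ has the correct distribution. Now $X\setminus Z$
is disjoint from $R'\cup\{z\}$, and is distributed as $X_{1-1/t}$.
By~(\ref{eq:disjoint}),
\begin{equation}\label{eq:onestep}
F(1-1/t)\le5/6 .
\end{equation}

The intersection of independent copies of $X_\theta$ and $X_{\theta'}$ is
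distributed as $X_{\theta\theta'}$. Since $C$ is monotone,
\begin{equation}\label{eq:submult}
F(\theta\theta')\le F(\theta)F(\theta').
\end{equation}
In particular, $F$ is nondecreasing. For $r=\lfloor t/2\rfloor$ we have
$(1-1/t)^r\ge1/2$. Hence $F(1/2)\le(5/6)^r$, which is at most $t^{-3}$ for
$t\ge300$. As $X$ was arbitrary, $\varepsilon(\ell,z)\le t^{-3}$.
\qed
\end{proof}

\begin{lemma}\label{lem:total}
$\sum_{\ell\in[m]}\varepsilon(\ell)\le301\,w$.
\end{lemma}

\begin{proof}
Let $L_t=\{\ell:\varepsilon(\ell)>t^{-3}\}$, so that $L_t\subseteq L_{t+1}$.
We prove for $t=n,n-1,\dots,300$ that
\[
\text{(a)}\quad\sum_{\ell\notin L_t}\varepsilon(\ell)\le\frac w{100},
\qquad\qquad
\text{(b)}\quad|L_t|\le tw .
\]
The case $t=300$ gives the lemma.

A color outside $L_t$ is either outside $L_n$, or in $L_{j+1}\setminus L_j$
for some $j$ with $t\le j<n$. Using (b) for $j+1$, the sum in (a) is at most
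\[
\frac n{n^3}+\sum_{j=t}^{n-1}\frac{(j+1)w}{j^3}
~\le~2w\sum_{j=t}^n\frac1{j^2}~\le~\frac{2w}{t-1}~\le~\frac w{100}.
\]

For (b), suppose $|L_t|>tw$. Then $t<n$, so $|L_t|\le|L_{t+1}|\le(t+1)w$.
Because $m\le n$, at least $|L_t|$ nodes are not the center of any color
outside~$L_t$. Divide the first $tw$ of these nodes, in order, into blocks
$B_1,\dots,B_w$, and form $R=W_{1/2}$ as above. By Lemma~\ref{lem:many},
\[
\sum_\ell\Pr[\ell\in C(R)]~=~\E|C(R)|~\ge~\frac w2-2k~=~\frac{3w}8 .
\]
If $\ell\notin L_t$, then $W$ never contains $z(\ell)$, so
$\Pr[\ell\in C(R)]\le\varepsilon(\ell)$. By (a), the colors in $L_t$ therefore
contribute at least $3w/8-w/100>w/3$ to the sum. One of them satisfies
\[
\Pr[\ell\in C(R)]~\ge~\frac1{3(t+1)}~\ge~\frac1{4t}.
\]
By Lemma~\ref{lem:boost} this color has defect at most $t^{-3}$, which
contradicts $\ell\in L_t$.
\qed
\end{proof}

\begin{lemma}\label{lem:rename}
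There is a permutation $\pi$ of $[n]$ such that every $A\subseteq[n]$ with
$|A|\ge2D$ contains $\pi(\ell)$ for some $\ell\in C(A)$ with $\ell\ne m$.
\end{lemma}

\begin{proof}
We first show that every set $X$ of $D$ nodes contains the center of a color
in $C(X)$. If not, then $\Pr[\ell\in C(X_{1/2})]\le\varepsilon(\ell)$ for
every~$\ell$. Lemmas \ref{lem:many} and~\ref{lem:total} then give
\[
312\,w~<~\frac D2-2k~\le~\E|C(X_{1/2})|~\le~301\,w ,
\]
which is false.

In particular, more than $n-D$ nodes are centers. Call a color {\em primary}
if no smaller color has the same center. As $m\le n$, fewer than $D$ colors
are not primary. Let $H$ consist of their centers together with $z(m)$, so
that $|H|\le D$. Set $\pi(\ell)=z(\ell)$ for primary~$\ell$, and let $\pi$ map
the other elements of $[n]$ to the unused nodes in increasing order.

Given $A$, choose $X\subseteq A\setminus H$ of size~$D$. It contains $z(\ell)$
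for some $\ell\in C(X)$. Since $z(\ell)\notin H$, the color $\ell$ is primary
and is different from~$m$.
\qed
\end{proof}

\subsection{Argument for Large $n$}\label{sec:large}

The next lemma concerns only faces of size at most~$d$, even when $n$ is much
larger than~$d$.

\begin{lemma}\label{lem:trace}
Let $d\le n$ and $o\in[n]$. Let $\lambda$ be a Tucker labeling of the nonempty
faces of size at most $d$ that omits the values $\pm o$. Then there is a face
$\sigma$ of size $d$ such that each element of $\sigma\setminus\{o\}$ is the
label of a subset of~$\sigma$.
\end{lemma}

\begin{proof}
Let $\varphi(\emptyset)$ be the empty face, and for $1\le|\sigma|\le d$ define
\begin{equation}\label{eq:phi}
\varphi(\sigma)=e_{\lambda(\sigma)}\,\varphi(\partial\sigma).
\end{equation}
Induction on $|\sigma|$, using (\ref{eq:leibniz}) and~(\ref{eq:carry}), shows
that $\varphi(\sigma)$ is a sum of faces of size $|\sigma|$, that it is
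carried by~$\sigma$, and that
\[
\varphi(\bar\sigma)=\overline{\varphi(\sigma)},\qquad
\partial\varphi(\sigma)=\varphi(\partial\sigma).
\]
Since $-o$ is not a label, $e_o\varphi(\sigma)$ is also a sum of faces. For
$0\le j\le d$, define $b_j\in\mathbb F_2$ by summing over faces of size~$j$:
\[
b_j~=~\sum_{|\sigma|=j}\bigl\langle\sigma,\partial(e_o\varphi(\sigma))\bigr\rangle .
\]
Clearly $b_0=1$. Let $j\ge1$. By~(\ref{eq:leibniz}),
$\varphi(\sigma)=\partial(e_o\varphi(\sigma))+e_o\varphi(\partial\sigma)$.
Take the coefficient of $\sigma$ and sum over all faces of size~$j$. The left
side gives~$0$, because $\sigma$ and $\bar\sigma$ contribute equally. Thus
\[
b_j~=~\sum_{|\sigma|=j}\ \sum_{\tau\text{ facet of }\sigma}
\langle\sigma,e_o\varphi(\tau)\rangle
~=~\sum_{|\tau|=j-1}\bigl\langle\tau,\partial(e_o\varphi(\tau))\bigr\rangle
~=~b_{j-1}.
\]
Hence $b_d=1$, and some face $\sigma$ of size $d$ occurs in
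$\partial(e_o\varphi(\sigma))$. This $\sigma$ is contained in $\rho\cup\{o\}$
for some $\rho$ occurring in $\varphi(\sigma)$. The lemma follows because
$\sigma$ carries $\varphi(\sigma)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:LS} for $n\ge4D$]
Take $\pi$ from Lemma~\ref{lem:rename}, and extend it by $\pi(-i)=-\pi(i)$. By
Lemma~\ref{lem:label},
\[
\lambda(\sigma)=-\pi(\lambda_c(\sigma))
\]
is a Tucker labeling that omits $\pm o$, where $o=\pi(m)$. Let $\sigma$ be the
face given by Lemma~\ref{lem:trace} with $d=4D$.

Suppose $|\sigma^+|\ge2D$. By Lemma~\ref{lem:rename}, there is an
$\ell\in C(\sigma^+)$ with $\pi(\ell)\in\sigma\setminus\{o\}$. So some
$\tau\subseteq\sigma$ has $\lambda(\tau)=\pi(\ell)$, that is,
$\lambda_c(\tau)=-\ell$. Then $\ell\in C(\sigma^-)$ by Lemma~\ref{lem:label},
contrary to~(\ref{eq:disjoint}).

Otherwise $|\sigma^-|\ge2D$, and there is an $\ell\in C(\sigma^-)$ with
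$-\pi(\ell)\in\sigma$. Now some $\tau\subseteq\sigma$ has
$\lambda_c(\tau)=\ell$, so $\ell\in C(\sigma^+)$. This again
contradicts~(\ref{eq:disjoint}).
\qed
\end{proof}

\section{Formalization in Propositional Logic}\label{sec:formal}

We now convert Sect.~\ref{sec:math} into Frege proofs. We rely on the
following standard result on arithmetic. There are polynomial size formulas
for comparing, adding and multiplying signed binary integers, and for summing
a list of them. For these formulas, the ordered ring axioms and the recurrence
$\sum_{i\le r+1}a_i=\sum_{i\le r}a_i+a_{r+1}$ have polynomial size Frege
proofs. The techniques go back to Buss~\cite{Buss}. The laws are theorems of
the theory $\mathrm{VTC}^0$, whose propositional translations have polynomial
size Frege proofs; see \cite[Chaps.\ IX and~X]{CN} and \cite[Sect.~2]{Jer}.

Given a parameter~$Q$, call a quantity {\em small} if it is at most
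$Q^{O(1)}$, with an absolute constant in the exponent. We identify truth
values with $0$ and~$1$, and handle rational constants of small length by
clearing denominators. The result just quoted gives small Frege proofs for the
following kinds of reasoning.
\begin{enumerate}
\item[(i)] {\em Identities.} Take two expressions built from small formulas
and constants by small sums and binary products, nested to bounded depth. If
they are equal as polynomials in those formulas, then Frege proves this by
multiplying out and collecting terms. The same holds modulo~$2$.
\item[(ii)] {\em Inequalities.} We may add a small number of inequalities,
multiply by nonnegative quantities, and use that squares are nonnegative.
\item[(iii)] {\em Choices.} Small formulas define the maximum and minimum of a
small list. They also define the cardinality and the $j$-th element of a
subset of $[n]$ given by small formulas. The defining properties have small
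proofs.
\end{enumerate}
We may also distinguish a small number of cases, and carry out an induction
with a small number of steps whose formulas are all small. A true statement
about constants alone is proved by evaluating it.

The Frege proof assumes $\neg\sch nk$ and derives a contradiction. The
relations $c(S)=\ell$ and $\ell\in C(X)$ are expressed by
\[
\Color(S,\ell):=p_{S,\ell}\wedge\bigwedge_{\ell'<\ell}\neg p_{S,\ell'},
\qquad
\Sees(X,\ell):=\bigvee_{S\in\stab nk,\ S\subseteq X}\Color(S,\ell).
\]
A labeling is given by formulas $\Label(\sigma,v)$ expressing
$\lambda(\sigma)=v$. For $\lambda_c$, these are truth constants when
$\alt(\sigma)<2k$, and otherwise they compare $c(S^+)$ with $c(S^-)$. Each
instance of (\ref{eq:disjoint}) and of Lemma~\ref{lem:label} follows directly
from $\neg\sch nk$. A chain is given by one formula for each coefficient.

\subsection{Formulas for the Chains}

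Unwinding the recursions (\ref{eq:psi}) and~(\ref{eq:phi}) to depth $r$
produces $r!$ terms, which is too many when $n=O(k)$. We avoid this by
halving.

For faces $\tau\subseteq\sigma$ with $|\sigma\setminus\tau|=r$, let
$\Phi(\tau,\sigma)$ be the sum of the products
$e_{\lambda(\sigma_1)}\cdots e_{\lambda(\sigma_r)}$ over all sequences
$\tau=\sigma_0\subsetneq\sigma_1\subsetneq\dots\subsetneq\sigma_r=\sigma$.
Thus $\Phi(\tau,\tau)$ is the empty face, and for $r\ge1$,
\begin{equation}\label{eq:Phi}
\Phi(\tau,\sigma)~=~e_{\lambda(\sigma)}
\sum_{\xi\text{ facet of }\sigma,\ \xi\supseteq\tau}\Phi(\tau,\xi).
\end{equation}

\begin{lemma}\label{lem:flag}
Suppose the formulas $\Label(\xi,v)$ have size at most~$N$. For
$|\sigma\setminus\tau|=|\rho|=r$, there are formulas $\Flag(\tau,\sigma,\rho)$
of size $2^{O(r)}N$ that express $\langle\rho,\Phi(\tau,\sigma)\rangle$. Each
coefficient of equation~(\ref{eq:Phi}) has a Frege proof of size
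$(2^rN)^{O(1)}$.
\end{lemma}

\begin{proof}
Write $G_r$ for the family of these formulas with $|\rho|=r$. The formulas of
$G_0$ are the constant true, and $G_1(\tau,\sigma,\{v\})$ is
$\Label(\sigma,v)$. Define
\[
(G_i*G_j)(\tau,\sigma,\rho)~:=~\bigoplus_{\xi,\rho'}\,
\bigl(G_i(\tau,\xi,\rho')\wedge G_j(\xi,\sigma,\rho\setminus\rho')\bigr),
\]
where $\tau\subseteq\xi\subseteq\sigma$, $\rho'\subseteq\rho$ and
$|\xi\setminus\tau|=|\rho'|=i$. For $r\ge2$, put $G_r:=G_h*G_{r-h}$ with
$h=\lceil r/2\rceil$. This parity has at most $4^r$ terms. Written as a
balanced formula, it is larger than its largest term by a factor of $O(16^r)$.
The values of $r$ met in the recursion add up to $O(r)$, which gives the size
bound.

Associativity of $*$ is a rearrangement of a sum with at most $9^r$ terms.
Using it, Frege proves $G_i*G_{r-i}=G_r$ for $0<i<r$ by induction on~$r$. For
$i<h$,
\[
G_i*G_{r-i}=G_i*(G_{h-i}*G_{r-h})=(G_i*G_{h-i})*G_{r-h}=G_h*G_{r-h},
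\]
and the case $i>h$ is symmetric. For a given triple $(\tau,\sigma,\rho)$, the
induction involves only subintervals of $[\tau,\sigma]$ and subsets of~$\rho$.
There are $2^{O(r)}$ of these, and each instance is proved once. The case
$i=r-1$ is~(\ref{eq:Phi}).
\qed
\end{proof}

We define the formulas for the two chain maps by
\[
\varphi(\sigma):=\Phi(\emptyset,\sigma),\qquad
\psi(\sigma):=\sum_{\tau\subseteq\sigma,\ \tau\in P,\ |\tau|=2k}
e_{\lambda_c(\tau)}\,\Phi(\tau,\sigma).
\]
The recursions (\ref{eq:psi}) and~(\ref{eq:phi}) then follow
from~(\ref{eq:Phi}) by~(i). So the inductions on $|\sigma|$ in
Sect.~\ref{sec:math} can be carried out face by face, with no growth in the
formulas. At each face we distinguish cases on the value of $\lambda(\sigma)$.
In each case, (\ref{eq:leibniz}) is a linear identity between coefficients,
and (\ref{eq:carry}) is an immediate consequence of the Tucker condition.

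\subsection{Frege Proofs for Small $n$}

\begin{lemma}\label{lem:smallproof}
For all $n\ge2k\ge2$, the formula $\sch nk$ has a Frege proof of size
$Q^{O(1)}$, where $Q=n\,2^s\binom ns$. In particular, it has one of size
$2^{O(n)}$.
\end{lemma}

\begin{proof}
A face in $P$ is determined by the $2k$ nodes of an alternating subsequence,
the first sign of that subsequence, and the status of the other $s$ nodes. So
$|P|\le2\cdot3^s\binom ns$ is small. Giving positive signs to the nodes of a
stable set, and negative signs to their cyclic successors, injects $\stab nk$
into~$P$. So the formulas $\Label(\sigma,v)$ are small too.

The chains $\psi(\sigma)$ involve only the $4^s$ subsets of $\pm[s]$, and they
use Lemma~\ref{lem:flag} with $r\le s$. Faces outside $P$ contribute the
constant~$0$ and are omitted from all sums, including $\psi(h_j)$. Every sum
in Sect.~\ref{sec:small} is therefore small. We have just seen how to prove
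the inductive properties of~$\psi$. The remaining steps apply (\ref{eq:fan})
and $\partial h_j=h_{j-1}+\bar h_{j-1}$. These yield linear identities modulo
$2$ between coefficients of the $\psi(\sigma)$, which are covered by~(i).
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:schrijver} for $n<4D$]
Let $M=|\stab nk|$. Counting the stable sets that avoid the node $n$ gives
\begin{equation}\label{eq:M}
M~\ge~\binom{n-k}k~=~\binom{k+s}s .
\end{equation}
If $s=0$, the formula has two variables and there is nothing to do. Let
$s\ge1$. Then $n\le2(k+s)\le2M$. Since $s<4D$, we have $s=O(\min(k,s))$, and
since $M\ge2^{\min(k,s)}$, this gives $2^s\le M^{O(1)}$. Finally,
$\binom ns=\prod_{i=1}^s\frac{2k+i}i\le2^sM$. Thus $Q\le M^{O(1)}$ in
Lemma~\ref{lem:smallproof}.
\qed
\end{proof}

\subsection{Frege Proofs for Large $n$}

\begin{proof}[of Theorem~\ref{thm:schrijver} for $n\ge4D$]
Take $Q=M=|\stab nk|$. By~(\ref{eq:M}), $M\ge(n/2k)^k$ and $M\ge n/2$. So $n$
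and $2^{O(k)}$ are small. The number of subsets of $\pm[n]$ with at most
$4D+1$ elements is at most
\[
\Bigl(\frac{6n}{4D+1}\Bigr)^{4D+1}\le\Bigl(\frac n{2k}\Bigr)^{4D+1},
\]
which is small. When $tw\le n$, the number of points of $[2t]^w$ is at most
$(n/8k)^{16k}$, which is also small. We go through the steps of the argument
in order.

\smallskip\noindent{\em Lemma~\ref{lem:many}.}
For each $X$ with $2k<|X|\le D$, take the proof of $\sch{|X|}k$ from
Lemma~\ref{lem:smallproof}, which has size $2^{O(k)}$. Identify its nodes with
those of $X$ in order. For $p_{S,j}$, substitute the formula ``$c(S)$ is the
$j$-th element of $C(X)$''. This yields a small proof of $|C(X)|\ge|X|-2k$.

\smallskip\noindent{\em Centers and defects.}
For $|X|\le D$, the probability $\Pr[\ell\in C(X_\theta)]$ is the small sum
\[
\sum_{X'\subseteq X}\theta^{|X'|}(1-\theta)^{|X\setminus X'|}\,\Sees(X',\ell).
\]
By~(iii), small formulas define $\varepsilon(\ell)$ and the relations
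$z(\ell)=z$ and $\ell\in L_t$.

\smallskip\noindent{\em The samples.}
Fix $t\ge300$ with $tw\le n$; for larger~$t$, part (b) of the proof of
Lemma~\ref{lem:total} is trivial. Let $\Elt_t(j,y)$ say that $y$ is the $j$-th
node that is not the center of a color outside~$L_t$. The function $f$ of
Lemma~\ref{lem:popular} is given by
\[
f(x)~:=~\bigvee_{S\in\stab nk}\Bigl(\Color(S,\ell)\wedge
\bigwedge_{y\in S}\ \bigvee_{i:\,x_i\le t}\Elt_t\bigl((i-1)t+x_i,\,y\bigr)\Bigr).
\]
For each $x$, we can distinguish cases on the value of $R(x)$, a set of at
most $w$ nodes. In each case, $f(x)$ is equivalent to $\Sees(X,\ell)$ for an
explicit set~$X$. This gives small proofs of $|C(R(x))|\ge|R(x)|-2k$, of the
monotonicity of $f$ in $R(x)$, and of $f(x)f(x')=0$ for points that differ
everywhere. Likewise, for each of the $t^w$ choices of positions for~$W$,
cases on the value of $W$ prove
$\Pr[\ell\in C(W_{1/2})]\le\varepsilon(\ell)$ when $\ell\notin L_t$.

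\smallskip\noindent{\em Lemma~\ref{lem:popular}.}
Each $f_I(x)$ is a linear form in the formulas $f(x')$, with explicit
coefficients of denominator $T^w$. There are $2^wT^w$ such forms. The
expansions of $\E f^2$, $\E[fg]$, $\E[f(x)f(x')]$ and $\E g^4$ are polynomial
identities of degree at most four in these formulas, so (i) proves them. The
inequalities follow by~(ii), together with $f(x)^2=f(x)$.

\smallskip\noindent{\em Lemma~\ref{lem:boost}.}
Fix $\ell$, $i$, $a$ and~$X$. Distinguish cases according to which elements of
$X$ lie in $B_1\cup\dots\cup B_w$, and which positions they occupy. The
enumeration $\Elt_t$ is increasing, so a case is specified by a subset of $X$
and a subset of $[tw]$ of the same size. Hence the number of cases is small.

In each case, the coupling induces a fixed probability distribution on the
pairs $(x,Z\cap X)$ with $x_i=a$. There are at most $T^w2^D$ such pairs. The
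weights are rational, and each block contributes $O(t\log t)$ bits to their
common denominator. We use these weights as a table of constants, whose
marginals are checked by evaluation. For every pair of positive weight,
(\ref{eq:disjoint}) proves $f(x)+\Sees(X\setminus Z,\ell)\le1$. The weighted
sum of these inequalities gives~(\ref{eq:onestep}).

Inequality~(\ref{eq:submult}) is a weighted sum, over $X',X''\subseteq X$, of
\[
\Sees(X'\cap X'',\ell)~\le~\Sees(X',\ell)\cdot\Sees(X'',\ell).
\]
It is used at most $t$ times, with parameters $\theta,\theta'$ of small
length.

\smallskip\noindent{\em Lemmas \ref{lem:total} and~\ref{lem:rename}.}
The downward induction has at most $n$ steps, each of which uses (ii) and the
facts proved above. The formulas for $L_t$ and $\Elt_t$ are defined directly
from the defects and centers, so the induction causes no nesting of
definitions. The graph of $\pi$ is defined by~(iii). Counting proves that
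$\pi$ is a permutation, and proves the conclusion of Lemma~\ref{lem:rename}
for each $A$ with $2D\le|A|\le4D$.

\smallskip\noindent{\em The final contradiction.}
Distinguish the $n$ possible values of $o=\pi(m)$. The labeling
$-\pi\circ\lambda_c$ has small formulas. By Lemma~\ref{lem:flag} with
$r\le4D$, so do the coefficients of $\varphi(\sigma)$ for $|\sigma|\le4D$. The
proof of Lemma~\ref{lem:trace} mentions only sets of size at most $4D+1$. Once
the inductive properties of $\varphi$ are established, the equations
$b_j=b_{j-1}$ follow by~(i). Its conclusion is a small disjunction over the
faces of size $4D$, and each disjunct is refuted as in Sect.~\ref{sec:large}.
\qed
\end{proof}

This completes the proofs of Theorems \ref{thm:kneser}
and~\ref{thm:schrijver}.

\section{The Tucker Lemma}

The same formulas give short proofs of the octahedral Tucker lemma itself. Its
translation has a variable $q_{\sigma,v}$ for each nonempty face $\sigma$ and
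each $v\in\pm[n-1]$, and reads
\[
\bigwedge_\sigma\bigvee_v\,(q_{\sigma,v}\wedge q_{\bar\sigma,-v})
~\rightarrow~
\bigvee_{\tau\subseteq\sigma}\bigvee_v\,(q_{\tau,v}\wedge q_{\sigma,-v}).
\]
This formula has size $2^{\Theta(n)}$.

\begin{theorem}
The octahedral Tucker tautologies have Frege proofs of size $2^{O(n)}$, and
hence of size polynomial in the size of the tautology.
\end{theorem}

\begin{proof}
Assume the formula is false. When $\sigma$ begins with a positive element, let
$\lambda(\sigma)$ be the least $v$ with
$q_{\sigma,v}\wedge q_{\bar\sigma,-v}$, and put
$\lambda(\bar\sigma)=-\lambda(\sigma)$. This is a Tucker labeling that omits
$\pm n$. The proof of Lemma~\ref{lem:trace} with $d=o=n$ gives $b_n=1$, and by
Lemma~\ref{lem:flag} it has size $2^{O(n)}$. But no face of size $n$ is
contained in $\pm[n-1]$. So $\varphi(\sigma)=0$ whenever $|\sigma|=n$, and
$b_n=0$.
\qed
\end{proof}

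Aisenberg et al.~\cite{ABBCI} also introduced {\em truncated} Tucker lemmas,
in which only pairs of $k$-sets are labeled, and asked whether these have
short proofs. Their journal version gives polynomial size extended Frege
proofs for $k=1$. We do not settle the general question. Our construction of
centers depends on~(\ref{eq:disjoint}), which need not hold for the labels of
a truncated Tucker labeling.

\begin{question}
Is there an analogue of Lemma~\ref{lem:rename} for truncated Tucker labelings
that yields polynomial size Frege proofs?
\end{question}

\end{document}
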